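# Exact limits on the long-range scalar charge in five-dimensional general relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Kaluza's five-dimensional (5D) general relativity, a distant body is described by its mass $M$, electric charge $Q$, and scalar charge $S$. Williams computed $S$ for weakly gravitating spherical dust, and asked whether the scalar force could be tuned away. We determine the range of $S$ in the full nonlinear theory. A regular stationary body obeying the 5D dominant energy condition has $2c|Q|/k-Mc^2\le S\le Mc^2$, where $kc=\sqrt{16\pi G\epsilon_0}$, and every value strictly between these limits is attained. The body may have any shape, rotation, and magnetic field, and may contain ergoregions and non-extremal black holes. The lower limit goes back to Gibbons and Wells. The upper limit is new, and completes, for such bodies, the gravitational dominant energy conjecture of Kim, Kang, Lee, and Lee. It implies that no two of these bodies repel at long range, whatever their charges. The main step is to show that the null energy condition allows a body to be boosted globally along the fifth dimension.

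## I. INTRODUCTION

Kaluza found that gravity and electromagnetism fit into one 5D metric, provided that nothing depends on the fifth coordinate [1]. The remaining component of that metric is a long-range scalar field, whose history is reviewed in Ref. [2]. Chodos and Detweiler [3] obtained the spherical vacuum fields, in which mass, electric charge, and scalar charge are independent constants of integration. Any relation among them must come from the source.

Williams [4] derived such a relation for a cold 5D fluid, assuming weak, static, spherical fields. The scalar charge was found to be $S=Q^2/Mk^2$, which introduces the lengthscale $\mu_0Q^2/M$ and implies large forces on charged objects. That work found it difficult to tune these forces away. It left open what other matter, or strong self-gravity, could do.

Two nonlinear restrictions are known. We set $G=c=1$ and write $q=Q/kc$ for the charge in mass units. Witten's spinor argument [5] gives $M\ge|q|$ under the dominant energy condition [6, 7]. Gibbons and Wells [8] adapted the light-focusing argument of Penrose, Sorkin, and Woolgar [9] to obtain $S\ge 2|q|-M$ from the null energy condition and a genericity assumption. Neither result limits $S$ from above. The positive tension theorems [10, 11] give $S\le0$ under other hypotheses, and cannot apply to charged dust, which has $S>0$.

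Kim, Kang, Lee, and Lee [12] conjectured from the linear theory that the dominant energy condition implies

$$2|q|-M\;\le\; S\;\le\; M. \tag{1}$$

This is their Eq. (6), with tension $-S$ and momentum $q$. The upper limit says that the ADM mass of the Jordan-frame 3-metric is non-negative. Barzegar, Chruściel, and Hörzinger [7] pointed out that Witten's inequality does not exclude a negative value of that mass.

We prove (1) for all stationary bodies satisfying the regularity conditions of Sec. II B, and show that it cannot be improved. The idea is to apply $M\ge|q|$ in every frame moving along the fifth dimension. The difficulty is that a boosted slice, spacelike at infinity, need not continue as a spacelike slice through a strong field. We show that the null energy condition guarantees such a continuation.

Our main tool is Galloway's null splitting theorem [13], which Chruściel used to study the sign of the ordinary mass [14]. The passage between fastest closed paths and time functions follows ideas of Sullivan, of Mañé, and of Suhr [15]. Gubser [16] found a related obstruction to superluminal signals in static warped compactifications.

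## II. BODIES AND THEIR CHARGES

Here we define the three charges, list our assumptions, and record some elementary consequences.

### A. Field equations and charges

The field equations are $G_{ab}=8\pi T_{ab}$, with coordinates $(t,y,x^i)$ and signature $(-,+,+,+,+)$. The fifth coordinate $y$ is spacelike, which gives the reduced Maxwell action its usual sign. The scalar field is $\phi=\sqrt{g_{yy}}=1+\xi$.

The null energy condition (NEC) is $T_{ab}n^an^b\ge0$ for null $n$. The dominant energy condition (DEC) is $T_{ab}n^am^b\ge0$ for future causal $n$ and $m$. It implies the NEC.

Far from the body we require the usual monopole form [12],

$$g_{ab}=\eta_{ab}+h_{ab},\qquad h_{ab}=\frac4r\Big(\Theta_{ab}-\frac13\eta_{ab}\Theta^c{}_c\Big)+O(r^{-1-\delta}), \tag{2}$$

where $0<\delta\le1$, and the first two derivatives of the remainder fall off correspondingly faster. The constant symmetric tensor $\Theta$ has only the components

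$$\Theta^{tt}=M,\qquad \Theta^{ty}=q,\qquad \Theta^{yy}=S .$$

To leading order,

$$h_{tt}=\frac{4(2M+S)}{3r},\quad h_{ty}=-\frac{4q}{r},\quad \xi=\frac{2(M+2S)}{3r},\quad h_{ij}=\frac{4(M-S)}{3r}\delta_{ij}. \tag{3}$$

In the linear theory, $\Theta^{ab}=\int T^{ab}d^3x$, so uniform dust has $S=q^2/M$. Then (3) reproduces the potentials of Ref. [4], except for the sign of the terms in $q^2$, since that work treats the fifth direction as timelike. In the nonlinear theory, $M$, $q$, and $S$ include all field and binding contributions.

### B. Conditions on the body

By a *body* we mean a solution with the following properties.

1. Spacetime is $\mathbb R_t\times\mathbb R_y\times X$. Here $X$ is a connected, oriented 3-manifold, made of a compact part and one end on which (2) holds. Its boundary $\partial X$ is compact and may be empty. Its interior is $X^\circ$.

2. The metric is smooth and independent of $t$ and $y$. The slices of constant $t$ are spacelike, and $t$ increases to the future.

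3. The boundary is a future Killing horizon. Near each component there is a Killing field $\chi=\partial_t+u\,\partial_y+\Omega$, with $u$ constant and $\Omega$ a vector field on $X$. It is the null normal of the boundary, and is timelike just outside. No future causal vector on the boundary points into the exterior.

4. Every exterior point can send timelike signals to the far region and receive them from it. A null geodesic that stays over a compact subset of $X^\circ$, toward the future or the past, is complete in that direction.

Condition 3 describes non-extremal static or rotating black holes in ingoing coordinates. Condition 4 excludes further horizons and incomplete trapped rays. It is automatic if the $(t,y)$ planes are timelike throughout the exterior. In that case, any path in $X^\circ$ can be followed slowly by a timelike curve, and the two conserved momenta bound the velocity of a confined geodesic.

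Some such conditions are needed. The static Kaluza-Klein bubble, whose fifth dimension shrinks to a point, is a smooth vacuum solution with $S=-2M$ [12].

### C. Elementary consequences

Causal curves will be future directed and parametrized by $t$. The symbol $\Delta$ denotes the change along a curve, and $C$ denotes a constant that may vary from line to line. Two curves that meet over the same point of $X$ can be joined after a translation in $(t,y)$. Fix a point $o$ in the far region, and a Riemannian metric on $X$ that is Euclidean there.

(a) Causal vectors obey $|dy|+|dx|\le C\,dt$, by condition 2, compactness, and (2). So a sequence of causal curves through a compact set has a subsequence converging locally uniformly to a causal curve.

(b) Over any compact $K\subset X^\circ$, every point can be joined to the plane over $o$, in both time directions, by timelike curves of bounded duration. This follows from condition 4, the openness of $I^\pm$, and compactness.

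(c) A causal curve of duration at most $t_0$ that ends over a compact $K\subset X^\circ$ lies over a compact subset of $X^\circ$ depending only on $K$ and $t_0$. To see this, let $s$ be the distance to $\partial X$. The maximum of $ds$ over causal vectors with $dt=1$ is smooth near $\partial X$ and vanishes on it. Hence $ds\le Cs\,dt$, and $s$ grows at most exponentially. The radius is controlled by (a).

(d) The exterior carries a translation-invariant timelike field $V$, with $dt(V)=1$, each of whose orbits lies over a compact subset of $X^\circ$. Take $V=\partial_t$ far out and $V=\chi$ near the horizons, and patch these to the rescaled slice normal with a partition of unity. The norm $g(\chi,\chi)$ is constant on orbits of $\chi$, and its small negative level sets in a collar of $\partial X$ are compact in $X^\circ$. Those level sets and the distant spheres confine all orbits.

## III. SIGNALS ALONG THE FIFTH DIMENSION

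This section assumes only the NEC. We show that a signal cannot beat light along the fifth dimension by passing through the body. We then construct the boosted slices.

Call a causal curve a *loop* if it begins and ends over $o$. Its $t$ and $y$ need not return to their initial values.

### A. The cost of a long excursion

Fix $0<w<1$, put $\sigma=t-wy$, and suppose that

$$\Delta\sigma\ge0\quad\text{on every loop.} \tag{4}$$

A causal curve with both ends over a compact $K\subset X^\circ$ can be completed to a loop by (b). It therefore obeys

$$\Delta\sigma\ge-C_K. \tag{5}$$

Since $w<1$, there are $R$ and $\kappa>0$ such that $d\sigma\ge\kappa\,dt$ on causal vectors over $r\ge R$.

A similar estimate holds near a horizon. Take an orbit of $\chi$ just outside it. The orbit lies over a compact set on which $\chi-\epsilon\,\partial_t$ is timelike, for some $\epsilon>0$. Applying (5) to arbitrarily long orbits of that field gives $d\sigma(\chi)=1-wu\ge\epsilon$.

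On the horizon, causal vectors have $ds\le0$, with equality only along $\chi$, where $d\sigma>0$. By compactness, $d(\sigma-\Lambda s)$ is positive on all of them when $\Lambda$ is large. After reducing $\kappa$, we have $d(\sigma-\Lambda s)\ge\kappa\,dt$ on a collar of $\partial X$.

Let $K$ now be the compact set left when the open collars and the region $r>R$ are removed. An *excursion* is a maximal subarc of a curve lying outside $K$. Each excursion has $\Delta\sigma\ge\kappa\Delta t-C$.

Cut from a causal curve its initial, final, and longest excursions, where these exist. At most two pieces remain, and (5) applies to both. Thus (4) implies, for every causal curve,

$$\Delta\sigma\ge\kappa\,\ell-C, \tag{6}$$

where $\ell$ is the duration of its longest excursion.

### B. The fastest signal

Let $c_*$ be the supremum of $\Delta y/\Delta t$ over loops. It is finite by (a). Suppose that $c_*>1$, and take $w=1/c_*$. Then (4) holds, and so does (6).

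Let $f(x)$ be the infimum of $\Delta\sigma$ over causal curves starting over $x$, including the trivial curve. By (6), $-C\le f\le0$. Joining curves shows that

$$\tau=\sigma+f$$

is nondecreasing along causal curves. We do not need $f$ to be continuous.

For each integer $j$, the definition of $c_*$ supplies a loop with $\Delta\tau=\Delta\sigma\le\Delta t/j^2$. Repeat it until $\Delta t\ge2j$. It then contains at least $\Delta t/4j$ non-overlapping arcs of duration $2j$. One of them, $\alpha_j$, has

$$\Delta\tau\le4/j. \tag{7}$$

Translate $\alpha_j$ so that its midpoint has $t=y=0$. Since $f$ is bounded, $|\sigma|$ is bounded on $\alpha_j$, uniformly in $j$. By (6), its excursions last at most some fixed $\ell_0$. By (c), the part with $t\le j-\ell_0$ lies over a fixed compact subset of $X^\circ$.

A subsequence therefore converges to a causal curve $L$ in the exterior, defined for all $t$. On $L$ the function $\sigma$ is bounded, and $L$ returns to $K$ at bounded intervals.

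No two points of $L$ are timelike related. If $L(t_2)\in I^+(L(t_1))$, then for some $\epsilon>0$ and all large $j$, the point $\alpha_j(t_2)$ shifted back by $\epsilon$ in $t$ would lie in $I^+(\alpha_j(t_1))$. That would give $\Delta\tau\ge\epsilon$ on $\alpha_j$, contradicting (7). Hence $L$ is a *null line*, an inextendible achronal null geodesic.

### C. Exclusion of superluminal signals

We use the following form of Galloway's theorem (Ref. [13], Theorem IV.1, its proof, and the accompanying remark on completeness).

*Let $L$ be a null line in a spacetime obeying the NEC. Suppose that the generators of $\partial I^-(L)$ are future complete and those of $\partial I^+(L)$ are past complete. Then the components of $\partial I^+(L)$ and $\partial I^-(L)$ that contain $L$ coincide.*

We apply it to the exterior, and first check completeness.

Consider a generator of $\partial I^-(L)$ starting at $p$. By (6), $\sigma\ge\sigma(p)-C$ along it. Any point of $I^-(L)$ close enough to the generator is joined to a point of $L$ over $K$ by a causal curve with $\Delta\sigma\le C-\sigma(p)$. By (6), that curve reaches $K$ within a time depending only on $p$. By (c), the generator lies over a compact subset of $X^\circ$.

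Consider next a generator of $\partial I^+(L)$ ending at $p$. By (6), $\sigma\ge-C$ on the closure of $I^+(L)$. Each arc of the generator ending at $p$ therefore has $\Delta\sigma\le\sigma(p)+C$, so its excursions have bounded duration. Applying (c) to $K$ together with the projection of $p$ confines this generator as well. Condition 4 now gives completeness in both cases.

Next we show that $\partial I^+(L)$ is connected. Let $\lambda(t)$ be an orbit of $V$, and let $p\in L$. By (b), a timelike curve joins $p$ to a translate $\lambda(0)+b$, where $b$ is a vector in the $(t,y)$ plane. The curve

$$t\mapsto\lambda(t)+(1-t/t_0)\,b,\qquad 0\le t\le t_0,$$

has tangent $V-b/t_0$, which is timelike for large $t_0$ by (d). So $\lambda$ enters $I^+(L)$. In the same way, it comes from $I^-(L)$.

These two sets are disjoint because $L$ is achronal. Every orbit thus crosses the achronal boundary $\partial I^+(L)$ exactly once, and the crossing time depends continuously on the orbit [17]. The boundary is a graph over the connected space of orbits. In particular, it contains points of arbitrarily large $r$.

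Galloway's theorem now gives $\partial I^+(L)\subset\partial I^-(L)$. But travel between $K$ and a large radius $r$ requires an excursion lasting at least $(r-R)/C$. By (6), there is $\kappa'>0$ such that, at large $r$,

$$\sigma\ge\kappa' r-C\ \ \text{on }\partial I^+(L),\qquad \sigma\le-\kappa' r+C\ \ \text{on }\partial I^-(L).$$

This is a contradiction. Physically, a superluminal signal would have distinct future and past Cherenkov cones, while the NEC forces them to coincide.

We conclude that $c_*\le1$. Therefore (4) and (6) hold for every $0<w<1$.

### D. Boosted slices

Given $0<v<1$, choose $w$ with $v<w<1$. Put $a=\tfrac12(1-v/w)$ and

$$\omega=(1-a)t-vy=\frac vw\,(t-wy)+at .$$

By (6), $\Delta\omega\ge a\Delta t-C$ on causal curves. Choose $t_0$ so that $\Delta\omega\ge1$ when $\Delta t=t_0$.

Now widen the light cones to those of $g_\epsilon=g-\epsilon\,dt^2$. For small $\epsilon$, we have $d\omega\ge\frac a2dt$ on $g_\epsilon$-causal vectors over $r\ge R$.

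For small $\epsilon$ we also have $\Delta\omega\ge0$ on every $g_\epsilon$-causal curve of duration $t_0$. A counterexample must meet $r\le R$. After translation, a sequence of counterexamples with $\epsilon\to0$ would have a $g$-causal limit with $\Delta\omega\le0$, which is impossible.

Fix such an $\epsilon$. Cutting curves into pieces of duration $t_0$ shows that $\Delta\omega\ge-C$ on all $g_\epsilon$-causal curves. Let $f_\epsilon(x)$ be the infimum of $\Delta\omega$ over those that start over $x$, including the trivial curve. Then:

- $f_\epsilon$ is bounded, and $\omega+f_\epsilon$ is nondecreasing along $g_\epsilon$-causal curves.
- $f_\epsilon$ is Borel, since the infimum over durations at most $n$ is lower semicontinuous for each $n$.
- $f_\epsilon$ vanishes beyond some radius $R_1$, since a curve starting far enough away gains more than $C$ before it reaches $r=R$.

We smooth $f_\epsilon$ by averaging over small displacements. Choose compactly supported vector fields $Y_1,\dots,Y_N$ that span the tangent space throughout the part of $X$ inside $r=R_1+1$. Let $\varphi_z$ first push $X$ slightly off its boundary, and then flow along these fields for times $z_1,\dots,z_N$.

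Take the push and the range of $z$ small. Then $\varphi_z$ maps $X$ into $X^\circ$, and $z\mapsto\varphi_z(x)$ is a submersion for $x$ inside $r=R_1+1$. Moreover, $(t,y,x)\mapsto(t,y,\varphi_z(x))$ carries $g$-causal curves to $g_\epsilon$-causal curves. For a smooth probability density $\rho$ compactly supported in that range, define

$$F(x)=\int f_\epsilon(\varphi_z(x))\,\rho(z)\,d^Nz .$$

The submersion property makes $F$ smooth inside $r=R_1+1$, and $F$ vanishes for $r\ge R_1+\tfrac12$. Each $\omega+f_\epsilon\circ\varphi_z$ is nondecreasing along $g$-causal curves, so $\omega+F$ is as well. Hence

$$d(t-vy+F)\ge a\,dt\quad\text{on all future causal vectors,} \tag{8}$$

including those on the horizon, by continuity. Negative $v$ is handled by reversing $y$.

This is our first main result. **For a body obeying the NEC and any $|v|<1$, there is a smooth function $F$ on $X$, vanishing at large $r$, such that the level sets of $t-vy+F$ are everywhere spacelike.**

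## IV. RANGE OF THE SCALAR CHARGE

We now impose the DEC and derive (1). We then construct bodies throughout the allowed range.

### A. Positive energy in every boosted frame

We use Witten's positive energy theorem [5], with Kaluza-Klein asymptotics [6, 7, 18] and a marginally trapped inner boundary [11, 19].

*Consider complete initial data on $X\times S^1$, asymptotic to flat $\mathbb R^3\times S^1$ with the falloff (2), and with spinors periodic on the circle. Suppose that the sources are integrable and obey the DEC, and that the boundary, if present, is compact and future marginally outer trapped. Then the energy and momentum satisfy $E\ge|P|$, where $P$ includes the momentum along the circle.*

An oriented 3-manifold is spin, so the required spin structure exists. The leading term of (2) solves the linear vacuum equations, so $T_{ab}=O(r^{-3-\delta})$ is integrable. Per unit length of the circle, (3) gives

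$$E=\frac1{16\pi}\oint(\partial_jh_{ij}-\partial_ih_{jj}-\partial_ih_{yy})\,dA^i=M,\qquad |P|=\frac1{16\pi}\Big|\oint\partial_ih_{ty}\,dA^i\Big|=|q| .$$

Take $F$ from (8), put $\gamma=(1-v^2)^{-1/2}$, and introduce

$$t'=\gamma(t-vy+F),\qquad y'=\gamma(y-vt).$$

The metric is independent of $t'$ and $y'$. The slice $t'=0$ is spacelike, and we may identify $y'$ periodically on it. Its boundary is a cross-section of a future Killing horizon, so its outgoing null expansion vanishes.

At large $r$ the coordinate change is a Lorentz boost. Thus (2) holds in the new coordinates, with

$$M'=\gamma^2(M-2vq+v^2S),\qquad q'=\gamma^2\big[(1+v^2)q-v(M+S)\big].$$

The positive energy theorem gives $M'\ge|q'|$. For every $|v|<1$, therefore,

$$M'+q'=\gamma^2(1-v)\,[\,M+q-v(q+S)\,]\ge0,$$

$$M'-q'=\gamma^2(1+v)\,[\,M-q-v(q-S)\,]\ge0 .$$

Letting $v\to\pm1$ in the brackets yields our second main result. **Every body obeying the DEC satisfies**

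$$\boxed{\,N^\pm\equiv M+S\pm2q\ge0,\qquad D\equiv M-S\ge0\,} \tag{9}$$

This is (1). By (3), the ADM mass of the Jordan-frame 3-metric is $2D/3$, so that mass is non-negative.

As a check, a Schwarzschild string of radius $r_0$, boosted with rapidity $\beta$, has $N^\pm=\frac14r_0e^{\pm2\beta}$ and $D=\frac34r_0$.

### B. Bodies that fill the range

Take any charges for which the inequalities (9) are strict. On $X=\mathbb R^3$, let

$$U=\frac1{\sqrt{1+r^2}}-\frac1{4(1+r^2)},\qquad -\nabla^2U=\frac{6\sqrt{1+r^2}+r^2-3}{2(1+r^2)^3}\ge\frac1{2(1+r^2)^2}.$$

Define a metric, and through the field equations its source, by

$$g_{ab}=\eta_{ab}+4\epsilon\,U\Big(\Theta_{ab}-\frac13\eta_{ab}\Theta^c{}_c\Big). \tag{10}$$

The trace-reversed perturbation is $4\epsilon U\Theta_{ab}$, which has zero divergence. The nonlinear terms in the Einstein tensor are $O(\epsilon^2(1+r)^{-4})$. The lower bound on $-\nabla^2U$ then gives, uniformly in space,

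$$8\pi T_{ab}=2\epsilon\,(-\nabla^2U)\,\big[\Theta_{ab}+O(\epsilon)\big].$$

Let $n$ and $m$ be causal for $\eta$, with unit time components and with $y$ components $\alpha,\beta\in[-1,1]$. Then

$$\Theta_{ab}n^am^b=M-q(\alpha+\beta)+S\alpha\beta. \tag{11}$$

This is affine in each variable, and its values at the corners of the square are $N^\pm$ and $D$. It is thus bounded below by a positive constant. That property survives uniformly small changes in the tensor and the light cones, so (10) obeys the DEC exactly for small $\epsilon$. Conditions 1–4 also hold.

Rescaling all lengths by $1/\epsilon$ gives a smooth, horizonless body with exactly the charges $(M,q,S)$. Its matter density falls off as $r^{-4}$. **Every point in the interior of (9) is therefore attained.**

The extreme case $M=|q|=S$ is attained by the pp-wave $\eta+4MU(dt\mp dy)^2$, whose source is null dust.

To satisfy only the NEC, it is enough that (11) be positive for $\alpha=\beta$. The same construction thus gives a body obeying the NEC whenever

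$$M-2q\alpha+S\alpha^2>0\quad\text{for all }|\alpha|\le1. \tag{12}$$

This allows arbitrarily large $S/M$. The upper limit in (1) does not follow from the NEC alone.

## V. LONG-RANGE FORCES

The gravitational, scalar, and electric forces between two widely separated bodies at rest add to an attraction $\mathcal F/r^2$. The standard coefficient, Eq. (2.4) of Ref. [8], is in our variables

$$\mathcal F=M_1M_2+\tfrac13(M_1+2S_1)(M_2+2S_2)-4q_1q_2 .$$

For neutral dust it equals $\frac43M_1M_2$, the clothed-mass result of Ref. [4]. Expanding the products verifies the identity

$$\mathcal F=\tfrac12\big(N_1^+N_2^-+N_1^-N_2^+\big)+\tfrac13D_1D_2. \tag{13}$$

By (9), every factor is non-negative. **No two bodies obeying the DEC repel at order $1/r^2$.** Gravity and the scalar force together always match or exceed the Coulomb repulsion, however strong the internal fields.

The new inequality $D\ge0$ is needed for this conclusion. Consider neutral bodies with $S_1=-\frac34M_1$ and $S_2=4M_2$. Both satisfy the earlier bounds $M\ge|q|$ and $N^\pm\ge0$, and both exist under the NEC by (12). Yet they have $\mathcal F=-\frac12M_1M_2$.

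For a dust planet, $q_1=S_1=0$, so $\mathcal F=\frac43M_1M_2+\frac23M_1S_2$. With $S_2=q_2^2/M_2$, the last term has the magnitude of the buoyant force in Ref. [4]. For a spacelike fifth dimension, it points downward.

## VI. TUNING AND THE ELECTRO-GRAVITIC LENGTHSCALE

The tuning question of Ref. [4] has a sharp answer under the DEC. By (3), the $1/r$ scalar field vanishes exactly when $S=-M/2$. By (9), this requires $|q|\le M/4$, or

$$|Q|/M\le kc/4\simeq4\times10^{-11}\ \mathrm{C/kg}.$$

Section IV B supplies a body with no $1/r$ scalar field for every smaller ratio.

Charged laboratory objects can have $|q|\gg M$, and must then violate the 5D DEC. A cold fluid of positive density still obeys the NEC, whatever the length of its 5-velocity. For this regime we quote Gibbons and Wells. Under their hypotheses, the quantity in their Eq. (3.17) is non-negative, which in our variables reads

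$$M-2vq+v^2S\ge0,\qquad |v|<1 .$$

They take the limits $v\to\pm1$. For $|q|>M$, the better choice is $v=M/q$, which gives $S\ge q^2/M$. In MKS units,

$$\lim_{r\to\infty} r\,\xi\;\ge\;\frac{2GM}{3c^2}+\frac{\mu_0Q^2}{12\pi M}. \tag{14}$$

Inequality (14) is a corollary of their work. Our construction adds that it is optimal under the NEC, since every $S>q^2/M$ satisfies (12). The lengthscale found by Williams, including its coefficient, thus sets the weakest scalar field that a strongly charged body can carry.

## VII. CONCLUSIONS

The linear dust formula for the Kaluza scalar charge has been replaced by the exact range (1), valid for regular stationary bodies obeying the DEC. Table I gives the corresponding ranges of the potentials.

**Table I.** Scalar charge and leading potentials, with $G=c=1$ and a spacelike fifth dimension. Every interior value is attained.

| Quantity | Linear dust | Lower limit | Upper limit |
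|---|---|---|---|
| $S$ | $q^2/M$ | $2\lvert q\rvert-M$ | $M$ |
| $r\xi$ | $\frac23(M+2q^2/M)$ | $\frac23(4\lvert q\rvert-M)$ | $2M$ |
| $r\,h_{tt}$ | $\frac43(2M+q^2/M)$ | $\frac43(M+2\lvert q\rvert)$ | $4M$ |
| $r\,h_{11}$ | $\frac43(M-q^2/M)$ | $0$ | $\frac83(M-\lvert q\rvert)$ |

The proof rests on a causal fact. Under the NEC, a body offers no shortcut along the fifth dimension, so every boosted frame extends to a global spacelike slicing. Positive energy in all those frames gives the inequalities conjectured in Ref. [12], and these exclude long-range repulsion.

We have not treated time-dependent sources, magnetic monopoles, horizons whose generator fails to be timelike just outside, or a timelike fifth dimension. Nor have we classified the bodies that attain equality in (9).
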